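\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\PP{\mathbb P}\def\GG{\mathbb G}\def\RR{\mathbb R}
\def\E{\mathrm E}\def\F{\mathcal F}\def\A{\mathcal A}\def\U{\mathcal U}
\def\e{\varepsilon}\def\d{\delta}\def\g{\gamma}\def\br{{[\,]}}

\title{Donsker Theorems for Multidimensional Diffusions\\ under Sharp Entropy Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the entropy condition under which the occupation measure of an ergodic diffusion in dimension $d\ge2$ satisfies a uniform central limit theorem. The square root of the entropy $H$, familiar from independent observations, is replaced by $H^{1/2-1/d}$ if $d\ge3$ and by $\sqrt{\log H}$ if $d=2$. The resulting integral test is exact, and rests on local maximal inequalities for general stationary Markov processes. We also show that pregaussian classes need not be Donsker, in contrast with dimension one, and find all Besov balls that are Donsker for periodic diffusions.
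\end{abstract}

\section{Introduction}
A stationary Markov process $X$ with marginal law $P$, observed on $[0,T]$, gives rise to an \emph{occupation measure} and an \emph{empirical process}, defined by
$$\PP_Tf=\frac1T\int_0^Tf(X_t)\,dt,\qquad \GG_Tf=\sqrt T\,(\PP_Tf-Pf).$$
For a single function $f$ the variables $\GG_Tf$ are asymptotically normal under mild conditions \cite{Bhattacharya}. A class $\F$ of measurable functions is \emph{pregaussian} if the limiting Gaussian process $\GG$ has a tight version in $\ell^\infty(\F)$. It is \emph{Donsker} if, moreover, $\GG_T$ converges weakly to $\GG$ in this space. We write $\|\GG_T\|_\F=\sup_{f\in\F}|\GG_Tf|$, and $\|\cdot\|$ for the norm of $L_2(\mu)$, where $\mu\ge P$ is a fixed $\sigma$-finite measure. For diffusions $\mu$ can be taken to be a multiple of Lebesgue measure.

The \emph{uniform entropy} of $\F$ relative to an envelope function $F$, and the \emph{bracketing entropy} of $\F$, are
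\begin{align*}
H(\e)&=1+\sup_Q\log D\bigl(\e\|F\|_{Q,2},\F,L_2(Q)\bigr),\\
H_\br(\e)&=1+\log N_\br\bigl(\e,\F,L_2(\mu)\bigr).
\end{align*}
Here $Q$ ranges over the finitely supported probability measures, $D(\e,\cdot,\cdot)$ is the maximal number of functions at mutual distances larger than $\e$, and $N_\br(\e,\cdot,\cdot)$ is the minimal number of brackets of size $\e$ in a cover. For independent observations the theorems of \cite{Koltchinskii,Pollard} and \cite{Ossiander} give the Donsker property if either entropy satisfies
\begin{equation}\label{EqClassical}
\int_0^1\sqrt{H(\e)}\,d\e<\infty.
\end{equation}

For diffusions on the line no entropy condition is needed. Van der Vaart and van Zanten \cite{vdVvZ} proved that every pregaussian class that is bounded in $L_1(P)$ is Donsker. Their proof uses local time, and they left the case of higher dimensions open. Rohde and Strauch \cite{RS} treated reversible diffusions in $\RR^d$. They obtained a bracketing theorem under (\ref{EqClassical}), and a criterion of Gin\'e--Zinn type that retains an equicontinuity condition. They found more regularity than for independent observations after smoothing the process.

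For the process itself Deo \cite{Deo} showed that balls in the Besov space $B^s_{p,q}$ on the torus are Donsker if $s>d/(p\wedge2)-1$, and are pregaussian if and only if $s>d/2-1$. He left open the range $d/2-1<s\le d/p-1$, and with it the question whether the one-dimensional theorem extends. He also raised the problem of removing periodicity.

In this paper we show that for uniformly elliptic diffusions on the torus or on $\RR^d$, reversible or not, (\ref{EqClassical}) can be replaced for either entropy by
\begin{equation}\label{EqNew}
\int_0^1\psi_d\bigl(H(\e)\bigr)\,d\e<\infty,\qquad
\psi_d(x)=\begin{cases}\sqrt{\log(1+x)},&d=2,\\ x^{1/2-1/d},&d\ge3\end{cases}
\end{equation}
(Theorem~\ref{ThmDonsker}). Thus the entropy may grow like $\e^{-\alpha}$ for any $\alpha<2d/(d-2)$, and in the plane even like $\exp(\e^{-\alpha})$ for any $\alpha<2$. For instance, the convex sets and the lower layers in a cube have bracketing exponents $d-1$ and $2(d-1)$. They are therefore Donsker for $d\le4$ and $d\le3$, respectively. For independent uniform observations they fail to be Donsker from $d=3$ and $d=2$ on (see \cite{Dudley}).

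On the torus we prove three complements. Every entropy function that violates (\ref{EqNew}) admits a class that is not Donsker. In every dimension $d\ge2$ there is a pregaussian class of sets that is not even Glivenko--Cantelli (Theorem~\ref{ThmSharp}). Finally, the critical smoothness for Besov balls is $(d-2)/(p\wedge2)$, which for $p<2<d$ lies strictly inside the range left open in \cite{Deo}. Theorem~\ref{ThmBesov} gives the complete answer, including the boundary cases. We do not characterize arbitrary individual Donsker classes.

The upper bounds come from maximal inequalities for general Markov processes, in Sections~\ref{SecUniform} and~\ref{SecBracket}. At each link of a chain we condition on a skeleton of the path, whose mesh decreases as the entropy of the link grows. The conditional mean is bounded in a Hilbert space, and the remainder is a sum of conditionally independent terms. Conditioning on both past and future was used for the scalar central limit theorem in \cite{Peligrad}. The Hilbert space bound is a version of the variance bounds for density estimators in \cite{CL,DR}. We control the random radius of the class by a self-bounding inequality, as was done for independent observations in \cite{GK,vdVW2011}.

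The symbol $\lesssim$ denotes inequality up to a constant. In Sections~\ref{SecUniform} and~\ref{SecBracket} the constant is universal. Elsewhere it may depend on the diffusion, on $\mu$, and on fixed exponents.

\subsection{Application to estimation of the invariant density}
Suppose that the invariant density $\rho$ of a diffusion belongs to a uniformly bounded class $\mathcal D$ of densities, and that $\hat\rho_T$ minimizes $g\mapsto\int g^2\,dx-2\PP_Tg$ over $\mathcal D$. Then
$$\int(\hat\rho_T-\rho)^2\,dx\le2(\PP_T-P)(\hat\rho_T-\rho).$$
Theorem~\ref{ThmBracket} and Lemma~\ref{LemBridge} bound the modulus of continuity of the right side. By the rate theorem for minimum contrast estimators (\cite{vdVW}, 3.2.5), $\hat\rho_T$ converges in $L_2$ at any rate $\d_T$ such that
$$\int_0^{\d_T}\psi_d\bigl(H_\br(\e)\bigr)\,d\e\lesssim\sqrt T\,\d_T^2,$$
where $H_\br$ is the bracketing entropy of $\mathcal D$. If $H_\br(\e)\lesssim\e^{-\alpha}$, this gives $\d_T=\sqrt{\log T/T}$ for $d=2$ and every $\alpha$. For $d\ge3$ and $\alpha<2d/(d-2)$ it gives
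$$\d_T=T^{-d/(2d+\alpha(d-2))}.$$
For $\alpha=d/\beta$ this is the rate $T^{-\beta/(2\beta+d-2)}$ of kernel estimators for $\beta$-smooth invariant densities \cite{DR}. Here it follows from the entropy alone.

\section{Classes Controlled by Uniform Entropy}\label{SecUniform}
Let $(X_t)_{t\in\RR}$ be a stationary Markov process with right-continuous paths in a Polish space. Let $\nu_{t,h}$ be the conditional law of $X_t$ given $(X_{t-h/2},X_{t+h/2})$. This is also its conditional law given the whole path outside $(t-h/2,t+h/2)$. Identify a signed measure with its $\mu$-density, giving it infinite norm if there is none, and put
\begin{equation}\label{EqPsi}
\chi^2(h)=\E\|\nu_{0,h}-P\|^2,\qquad \psi^2(x)=\int_0^\infty x\wedge\chi^2(h)\,dh.
\end{equation}
By Jensen's inequality $\chi$ is nonincreasing. We assume that $0<\psi(1)<\infty$. The function $\psi^2$ is concave and nondecreasing, with $\psi(0)=0$. Hence $\psi$ is subadditive and $\psi^2(x)/x$ is nonincreasing.

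Call $\F$ \emph{pointwise measurable} if each of its elements is the pointwise limit of a sequence from a fixed countable subclass. Define
$$J(\d)=\int_0^\d\psi\bigl(H(\e)\bigr)\,d\e.$$

\begin{theorem}\label{ThmUniform}
Let $\F$ be pointwise measurable, with envelope function $F\in L_2(\mu)$. Then, for every $T>0$,
\begin{equation}\label{EqGlobal}
\E\|\GG_T\|_\F\lesssim J(1)\|F\|.
\end{equation}
If moreover $F\le1$, and $\|f\|\le\d\|F\|$ for all $f\in\F$ and some $\d\in(0,1]$, then
\begin{equation}\label{EqLocal}
\E\|\GG_T\|_\F\lesssim J(\d)\|F\|+\frac{J^2(\d)}{\d^2\sqrt T}.
\end{equation}
\end{theorem}

\begin{proof}
By monotone convergence we may take $\F$ finite, and we identify functions that agree $\mu$-almost everywhere. We prove the two inequalities together, with $\d=1$ for the first. If $T\le\psi^2(1)$, both follow from $\E\|\GG_T\|_\F\le2\sqrt T\,PF$ and $J(\d)\ge\d\psi(1)$. So assume that $T>\psi^2(1)$.

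Call the numbers $T,T/2,T/4,\ldots$ dyadic. For $x\ge1$ let $h(x)$ be the smallest dyadic number that exceeds $\psi^2(x)/x$. This is nonincreasing in $x$. Since $h\,(x\wedge\chi^2(h))\le\psi^2(x)$ for every $h$,
\begin{equation}\label{EqMesh}
\chi^2\bigl(h(x)\bigr)\le x,\qquad x\,h(x)\le2\psi^2(x).
\end{equation}
For dyadic $\tau$ let $\lambda_\tau$ be the uniform distribution on $\{0,\tau,\ldots,T-\tau\}$, and let $\lambda_0$ be uniform on $[0,T]$. Write $\PP^\tau g=\int g(X_t)\,\lambda_\tau(dt)$, so that $\PP^0=\PP_T$. For given $\tau$ and dyadic $h\ge\tau$ we have $\PP^\tau-P=S_h+R_h$, where
\begin{equation}\label{EqSR}
S_hg=\int(\nu_{t,h}-P)g\;\lambda_\tau(dt),\qquad
R_hg=\int\bigl(g(X_t)-\nu_{t,h}g\bigr)\,\lambda_\tau(dt).
\end{equation}

Put $\e_k=2^{-k}\d$, $H_k=H(\e_k)$ and $h_k=h(H_k)$. Choose maximal $\e_k\|F\|$-separated subsets $\F_0\subset\F_1\subset\cdots\subset\F_K=\F$. The finitely many integrals $\mu F^2$ and $\mu(f-g)^2$ can be approximated simultaneously by integrals relative to a finitely supported measure. Therefore $1+\log|\F_k|\le H_k$. Let $\pi_kf$ be a point of $\F_k$ nearest to $f$. Define $z\in[\d,1]$ by
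$$z^2\|F\|^2=\d^2\|F\|^2\vee\max_{k\le K}\E\max_{f\in\F_k}\PP^{h_k}f^2.$$
If $h\le h_k$ is dyadic, then $\lambda_h$ is a mixture of translates of $\lambda_{h_k}$. By stationarity it follows that $\E\max_{f\in\F_k}\PP^hf^2\le z^2\|F\|^2$ as well.

Let $\phi(u)=u$, or, if $F\le1$, either this function or $\phi(u)=u^2/2$. In both cases $\phi$ is a contraction on the range of $\F$, with $\phi(0)=0$. We claim that, for $l\le K$ and $\tau\in\{0,h_l\}$,
\begin{equation}\label{EqClaim}
\sqrt T\,\E\max_{f\in\F_l}\bigl|(\PP^\tau-P)\phi(f)\bigr|\lesssim J(z)\|F\|.
\end{equation}
For $f\in\F_l$ set $g_k=\phi(\pi_kf)$ and $g_{-1}=0$. We split the $k$th link at mesh $h_k$ and sum the remainders by parts. This gives
\begin{equation}\label{EqChain}
(\PP^\tau-P)\phi(f)=\sum_{k=0}^lS_{h_k}(g_k-g_{k-1})+\sum_{k=0}^{l-1}(R_{h_k}-R_{h_{k+1}})g_k+R_{h_l}g_l.
\end{equation}
We have $\|g_k-g_{k-1}\|\le3\e_k\|F\|$. By the Cauchy--Schwarz inequality, (\ref{EqMesh}) and Lemma~\ref{LemSplit}(i), the first sum contributes at most a multiple of $\|F\|\sum_k\e_k\psi(H_k)\le2J(\d)\|F\|$ to (\ref{EqClaim}).

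For the other terms, fix $k$ and a dyadic $h\in[\tau,h_k]$. Put $B^2=\PP^hF^2$ and $\sigma^2=\max_{f\in\F_k}\PP^hf^2$. Lemma~\ref{LemSplit}(ii) and Dudley's bound for Rademacher processes (\cite{vdVW}, 2.2.8) yield
\begin{align*}
\sqrt T\,\E\max_{f\in\F_k}|R_h\phi(f)|
&\lesssim\sqrt h\;\E\Bigl[B\int_0^{\sigma/B}\sqrt{H(\e)\wedge H_k}\,d\e\Bigr]\\
&\le\sqrt{h_k}\;\E\Bigl(B+\frac\sigma z\Bigr)\int_0^z\sqrt{H(\e)\wedge H_k}\,d\e.
\end{align*}
The second step uses that the integrand is nonincreasing. Furthermore, $\E(B+\sigma/z)\le2\|F\|$.

Only the indices in $I=\{k<l:h_{k+1}<h_k\}\cup\{l\}$ contribute to the last two terms of (\ref{EqChain}). The numbers $h_k$, for $k\in I$, are distinct and dyadic. If $\e_k\le\e$, then $h_k\le h(H(\e))$. Summing a geometric series and using (\ref{EqMesh}), we find
$$\sum_{k\in I}\sqrt{h_k\bigl(H(\e)\wedge H_k\bigr)}\lesssim\psi\bigl(H(\e)\bigr)+\sum_{k:\,\e_k>\e}\psi(H_k).$$
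The integral of the right side over $(0,z)$ is at most $J(z)+2J(\d)\le3J(z)$. This proves (\ref{EqClaim}).

The choice $\phi(u)=u$, $l=K$, $\tau=0$ gives $\E\|\GG_T\|_\F\lesssim J(z)\|F\|$, and hence (\ref{EqGlobal}). If $F\le1$, we next choose $\phi(u)=u^2/2$ and $\tau=h_l$, for every $l$. Since $Pf^2\le\d^2\|F\|^2$, this yields, for a universal constant $C$,
$$z^2\le\d^2+\frac{CJ(z)}{\sqrt T\|F\|}.$$
By concavity $J(z)\le zJ(\d)/\d$. Therefore $z\le\d+CJ(\d)/(\d\sqrt T\|F\|)$, and a second use of $J(z)\le zJ(\d)/\d$ gives (\ref{EqLocal}).
\end{proof}

\begin{lemma}\label{LemSplit}
Let $h$ be dyadic, let $\tau\le h$ be dyadic or zero, and let $S_h$ and $R_h$ be given by (\ref{EqSR}).

{\rm(i)} If $\chi^2(h)\le x$, then $T\,\E\|S_h\|^2\le hx+2\psi^2(x)$.

{\rm(ii)} For a finite set $\mathcal G\subset L_2(\mu)$, $n=T/h$, and independent Rademacher variables $e_i$ that are independent of $X$,
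$$\E\max_{g\in\mathcal G}|R_hg|\le2\,\E\max_{g\in\mathcal G}\Bigl|\frac1n\sum_{i=0}^{n-1}e_ig(X_{ih})\Bigr|.$$
\end{lemma}

\begin{proof}
Let $u=t-s\ge h$. Given $X$ at the times $s-u/2$, $(s+t)/2$ and $t+u/2$, the measures $\nu_{s,h}$ and $\nu_{t,h}$ are independent, with means $\nu_{s,u}$ and $\nu_{t,u}$. Hence
$$\E\langle\nu_{s,h}-P,\nu_{t,h}-P\rangle=\E\langle\nu_{s,u}-P,\nu_{t,u}-P\rangle\le\chi^2(u).$$
For $|t-s|<h$ the left side is at most $\chi^2(h)$. In all cases it is bounded by $x\wedge\chi^2(|t-s|)$, where $\chi(0)=\infty$. This is nonincreasing in $|t-s|$, so that its integral relative to $\lambda_\tau\times\lambda_\tau$ is at most $(\tau x+2\psi^2(x))/T$. This proves (i).

Since $\lambda_\tau$ is a mixture of translates of $\lambda_h$, it suffices to prove (ii) for $\tau=h$. Given the skeleton $(X_{(i+1/2)h})_{i\in\mathbb Z}$, the variables $X_{ih}$ are independent with laws $\nu_{ih,h}$. Thus (ii) is the symmetrization inequality for independent variables, applied conditionally.
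\end{proof}

If $\chi(h)=\infty$ for all small $h$, then $\psi(x)$ is of order $\sqrt x$, and (\ref{EqLocal}) has the form found for independent observations in \cite{vdVW2011}. The gain for diffusions comes from the finiteness of $\chi$ at short times.

\section{Classes Controlled by Bracketing}\label{SecBracket}
Let $\mathcal G$ be a finite class with $1+\log|\mathcal G|\le x$, whose elements satisfy $|g|\le M$ and $\|g\|\le a$. Apply (\ref{EqLocal}) to $\mathcal G/M$, with its minimal envelope and the smallest admissible $\d$. Since $J(\d)\le\d\psi(x)$,
\begin{equation}\label{EqFinite}
\E\|\GG_T\|_{\mathcal G}\lesssim a\psi(x)+\frac{M\psi^2(x)}{\sqrt T}.
\end{equation}
This can take the place of Bernstein's inequality in the chaining argument of \cite{Ossiander}, which we use in the arrangement of \cite{vdV}, Lemma 19.34. Put $J_\br(\d)=\int_0^\d\psi(H_\br(\e))\,d\e$.

\begin{theorem}\label{ThmBracket}
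Let $\F$ have envelope function $F$, and suppose that $\|f\|\le\d$ for all $f\in\F$. Then, for all $T,M>0$,
$$\E^*\|\GG_T\|_\F\lesssim J_\br(\d)+\frac{MJ_\br^2(\d)}{\d^2\sqrt T}+\sqrt T\,PF1\{F>M\}.$$
\end{theorem}

\begin{proof}
The last term accounts for the functions $f1\{F>M\}$. Multiplication by an indicator does not enlarge brackets, so we may assume that $F\le M$.

Let $\e_k=2^{-k}\d$ and $x_k=\sum_{i=0}^kH_\br(\e_i)$. By subadditivity of $\psi$ we have $\sum_k\e_k\psi(x_{k+1})\lesssim J_\br(\d)$. Intersecting minimal covers by brackets gives nested partitions of $\F$, of which the $k$th has at most $e^{x_k-1}$ cells. Choose an element $\pi_kf$ in the $k$th cell of $f$, and let $\Delta_k$ be the pointwise minimum of $2M$ and the widths of the brackets that define this cell. Then $\Delta_k$ decreases in $k$, bounds the difference of any two elements of the cell, and satisfies $\|\Delta_k\|\le\e_k$.

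Put $a_k=\sqrt T\e_k/\psi(x_{k+1})$, $A_k=\{\Delta_0\le a_0,\ldots,\Delta_k\le a_k\}$ and $B_k=A_{k-1}\setminus A_k$, where $A_{-1}$ is the whole space. These objects depend on $f$ only through its $k$th cell. For every $K$,
$$f=\pi_0f+\sum_{k=1}^K(\pi_kf-\pi_{k-1}f)1_{A_{k-1}}+\sum_{k=0}^K(f-\pi_kf)1_{B_k}+(f-\pi_Kf)1_{A_K}.$$
The last term is bounded by $a_K$, which tends to zero as $K\to\infty$. By (\ref{EqFinite}) and $\d\psi(x_0)\le J_\br(\d)$, the term $\pi_0f$ contributes at most a multiple of the first two terms in the assertion. The $k$th function in the first sum has norm at most $\e_{k-1}$ and is bounded by $a_{k-1}$. By (\ref{EqFinite}) it contributes at most a multiple of $\e_{k-1}\psi(x_k)$.

For the second sum we use
$$\bigl|\GG_T(f-\pi_kf)1_{B_k}\bigr|\le\bigl|\GG_T\Delta_k1_{B_k}\bigr|+2\sqrt T\,P\Delta_k1_{B_k}.$$
As $\Delta_k>a_k$ on $B_k$, the last term is at most $2\sqrt T\e_k^2/a_k=2\e_k\psi(x_{k+1})$. The function $\Delta_k1_{B_k}$ is bounded by $a_{k-1}$ if $k\ge1$, and by $2M$ if $k=0$. Thus (\ref{EqFinite}) applies to it as in the preceding paragraph. Summation over $k$ gives the result.
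\end{proof}

\section{Donsker Classes for Diffusions}
Let $d\ge2$, and let $X$ be a stationary solution of
$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t,$$
where $\sigma$ is H\"older continuous and $\sigma\sigma^\top$ is bounded and uniformly positive definite. We consider two settings.
\begin{itemize}
\item[(T)] The coefficients are periodic, $b$ is bounded and measurable, and $X$ takes its values in the torus $\RR^d/\mathbb Z^d$. We put $w=1$.
\item[(R)] The state space is $\RR^d$, and $b$ is the sum of a Lipschitz function and a bounded measurable function. The law $P$ has moments of all orders, and the $\beta$-mixing coefficients of $X$ decrease exponentially. We put $w(x)=(1+|x|)^\kappa$, for any fixed $\kappa\ge0$.
\end{itemize}

By Theorem 1.2 of \cite{MPZ}, the transition densities satisfy, for $0<t\le1$,
\begin{equation}\label{EqHeat}
t^{-d/2}e^{-C|y-\theta_t(x)|^2/t}\lesssim\rho_t(x,y)\lesssim t^{-d/2}e^{-c|y-\theta_t(x)|^2/t}.
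\end{equation}
Here $\theta_t$ is the flow of a Lipschitz vector field, namely a mollification of $b$. In setting (T) periodization gives the same bounds, with $\theta_t$ the identity and $|x-y|$ the distance on the torus. In that setting Doeblin's argument shows that the invariant density $\rho$ is bounded away from zero and infinity, and that
\begin{equation}\label{EqDoeblin}
|\rho_t(x,y)-\rho(y)|\lesssim e^{-ct},\qquad t\ge1.
\end{equation}
In both settings (\ref{EqHeat}) gives $\rho(y)w(y)=\int\rho_1(x,y)w(y)\,P(dx)\lesssim Pw$. We can therefore take $\mu(dx)=C\,dx/w(x)$, with $C$ so large that $\mu\ge P$.

\begin{theorem}\label{ThmDonsker}
In either setting a class $\F\subset L_2(\mu)$ is Donsker if its bracketing entropy satisfies (\ref{EqNew}). The same is true if $\F$ is pointwise measurable, has an envelope function in $L_2(\mu)$, and its uniform entropy satisfies (\ref{EqNew}).
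\end{theorem}

\begin{proof}
By Lemma~\ref{LemBridge} the integral $J_\br(1)$, respectively $J(1)$, is finite. For $f\in L_2(\mu)$ the $L_2(P)$-norm of $\E(f(X_t)\mid X_0)-Pf$ is at most $\chi(2t)\|f\|$, which decreases exponentially. Thus $f-Pf$ is in the range of the generator. By \cite{Bhattacharya} the marginals of $\GG_T$ converge to those of a centered Gaussian process $\GG$, with variance
$$\Gamma(f)=2\int_0^\infty\mathrm{cov}\bigl(f(X_0),f(X_t)\bigr)\,dt.$$
The class $\F$ is totally bounded in $L_2(\mu)$, and under either hypothesis it has an envelope $F\in L_2(\mu)$. It remains to prove asymptotic equicontinuity.

Let $\F_\d=\{f-g:f,g\in\F,\ \|f-g\|<\d\}$. Its bracketing entropy is at most $2H_\br(\e/2)$. In Theorem~\ref{ThmBracket} take $M=\eta\sqrt T$, and let $T\to\infty$ and then $\eta\downarrow0$. This gives $\limsup_T\E^*\|\GG_T\|_{\F_\d}\lesssim J_\br(\d)$, which vanishes as $\d\downarrow0$.

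Under the second hypothesis we multiply $\F_\d$ by $1\{F\le M\}$ and by $1\{F>M\}$. The resulting classes are pointwise measurable. Relative to the correspondingly truncated envelopes $2F$, they have uniform entropy at most $2H(\e/2)$. Applying (\ref{EqLocal}) to the first class, after rescaling, and (\ref{EqGlobal}) to the second, we obtain
$$\limsup_{\d\downarrow0}\limsup_{T\to\infty}\E\|\GG_T\|_{\F_\d}\lesssim J(1)\,\|F1\{F>M\}\|.$$
The right side tends to zero as $M\to\infty$.
\end{proof}

\begin{lemma}\label{LemBridge}
In either setting $\chi^2(h)\lesssim h^{-d/2}$ for $h\le1$, and $\chi^2(h)\lesssim e^{-ch}$ for $h\ge1$ and some $c>0$. Consequently $\psi(x)\lesssim\psi_d(x)$ for $x\ge1$.
\end{lemma}

\begin{proof}
Let $h\le1$. Given $X_{-h/2}=y$ and $X_{h/2}=y'$, the measure $\nu_{0,h}$ has Lebesgue density $v(x)=\rho_{h/2}(y,x)\rho_{h/2}(x,y')/\rho_h(y,y')$. Since the flow is Lipschitz,
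$$|y'-\theta_h(y)|\lesssim|y'-\theta_{h/2}(x)|+|x-\theta_{h/2}(y)|,\qquad w(x)\lesssim w(y)\,e^{c|x-\theta_{h/2}(y)|^2},$$
with $c$ as in (\ref{EqHeat}). Because $v$ is a probability density, it follows that, for some $c'>0$,
$$\|\nu_{0,h}\|^2\lesssim\sup_xv(x)w(x)\lesssim\frac{w(y)\,h^{-d}e^{-c'|y'-\theta_h(y)|^2/h}}{\rho_h(y,y')}.$$
We raise this to the power $1+\eta$ and integrate relative to $P(dy)\rho_h(y,y')\,dy'$. The remaining factor $\rho_h^{-\eta}$ is handled by the lower bound in (\ref{EqHeat}). For $\eta>0$ with $C\eta<c'$ we obtain
$$\E\|\nu_{0,h}\|^{2+2\eta}\lesssim h^{-(1+\eta)d/2}.$$
As $\E\nu_{0,h}=P$, this implies the first bound.

Let $h\ge2$. Then $\xi=\nu_{0,1}-P$ is a function of $U=(X_{-1/2},X_{1/2})$, and $\zeta=\nu_{0,h}-P$ is its conditional expectation given $V=(X_{-h/2},X_{h/2})$. Hence $\chi^2(h)=\E\langle\xi,\zeta\rangle$, whereas this expectation vanishes under the product of the laws of $U$ and $V$. By $\beta$-mixing, applied to the gaps between the past, the middle and the future, the joint law and the product law are at total variation distance $O(e^{-ch})$. H\"older's inequality now gives
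$$\chi^2(h)\lesssim e^{-ch\eta/(1+\eta)}\bigl(\E\|\xi\|^{2+2\eta}\bigr)^{1/(1+\eta)}.$$
For $1\le h\le2$ we use monotonicity. The last assertion follows by integration in (\ref{EqPsi}).
\end{proof}

In the rest of the paper we work in setting (T). For $r\le1/2$ let
$$\g(r)=\int_{r^2}^1t^{-d/2}\,dt\asymp\psi_d^2(r^{-d}).$$
This is of order $r^{2-d}$ if $d\ge3$, and of order $\log(1/r)$ if $d=2$. If $Q$ has diameter $O(r)$, then (\ref{EqHeat}) gives
\begin{equation}\label{EqGreen}
\sup_x\int_0^1\!\!\int_Q\rho_t(x,y)\,dy\,dt\lesssim r^d\g(r),\qquad
\inf_{x,y\in Q}\int_0^1\rho_t(x,y)\,dt\gtrsim\g(r).
\end{equation}

We note two consequences. First, by (\ref{EqDoeblin}), if $r$ is sufficiently small, $0\le g\le1_Q$ and $\int g\,dx\gtrsim r^d$, then
\begin{equation}\label{EqVariance}
\Gamma(g)\asymp r^{2d}\g(r).
\end{equation}
Second, partition the torus into cubes of side $r$, and let $S_r$ be the union of the closed cubes that $X$ visits before time $T$. By the strong Markov property and (\ref{EqGreen}), the expected time spent in a cube before $T+1$ is at least a multiple of $r^d\g(r)$ times the probability of such a visit. Summing over the cubes, we see that the volume of $S_r$ satisfies
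\begin{equation}\label{EqSausage}
\E|S_r|\lesssim(T+1)/\g(r).
\end{equation}

\begin{theorem}\label{ThmSharp}
Consider setting {\rm(T)}.

{\rm(i)} If a nonincreasing function $H:(0,1]\to[1,\infty)$ violates (\ref{EqNew}), then there is a countable class with envelope $1$, whose uniform and bracketing entropies are both at most $H$, and which is not pregaussian.

{\rm(ii)} There is a countable pregaussian class $\F$ of indicator functions such that $\|\PP_T-P\|_\F=1$ almost surely, for every $T>0$.
\end{theorem}

\begin{proof}
For (i) put $u_k=H(2^{-k})-H(2^{1-k})$, for $k\ge1$. Since $\psi_d$ is subadditive, $\sum_k2^{-k}\psi_d(u_k)=\infty$. If $u_k$ exceeds a large constant, partition the torus into $\lfloor u_k^{1/d}\rfloor^d$ equal cubes. Let $\mathcal E_k$ consist of zero and the functions that are constant and equal to $\pm1$ on each cube. For the other $k$ let $\mathcal E_k=\{0\}$. In both cases $\log|\mathcal E_k|\le u_k$.

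Let $\F$ be the class of finite sums $\sum_k2^{-k-2}f_k$ with $f_k\in\mathcal E_k$. Fixing $f_1,\ldots,f_k$ confines the sum to a bracket of constant width $2^{-k-1}$. Taking $k$ with $2^{-k-1}<\e\le2^{-k}$, we see that $\F$ is covered by at most $e^{H(\e)-1}$ brackets of constant width less than $\e$. After multiplication of $\F$ by a small constant, both entropies are therefore at most $H$.

The signs can be chosen separately for all cubes at all levels. Hence (\ref{EqVariance}) shows that $\E\sup_{f\in\F}\GG f$ is at least a multiple of $\sum_k2^{-k}\psi_d(u_k)$, summed over the $k$ with large $u_k$. This is infinite, whereas the norm of a tight Gaussian element is integrable.

For (ii) let $\mathcal C_r$ be the collection of unions of at most $N=r^{-d}\g(r)^{-3/4}$ closed cubes of side $r$ from the partition. By H\"older's inequality and (\ref{EqVariance}),
$$\E\max_{C\in\mathcal C_r}|\GG1_C|\le N^{3/4}\Bigl(\sum_Q\E|\GG1_Q|^4\Bigr)^{1/4}\lesssim\g(r)^{-1/16}.$$
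Choose $r_i\downarrow0$ so fast that these bounds are summable, and let $\F$ consist of the indicators of the sets in $\bigcup_i\mathcal C_{r_i}$. Then $\GG$ takes its values in the separable space $c_0(\F)$, so that $\F$ is pregaussian. On the other hand, (\ref{EqSausage}) shows that $S_{r_i}\in\mathcal C_{r_i}$ with probability tending to one. On this event $\PP_T(S_{r_i})=1$ and $P(S_{r_i})\lesssim\g(r_i)^{-3/4}\to0$.
\end{proof}

\section{Besov Classes}
In this section $s>0$ and $1\le p,q\le\infty$. We let $\U$ be the set of continuous functions in the unit ball of the Besov space $B^s_{p,q}$ on the torus. Continuity is imposed so that $\GG_Tf$ is defined for every path. In the range left open in \cite{Deo} the class $\U$ has no finite envelope, and we argue directly from the time spent in small balls.

\begin{theorem}\label{ThmBesov}
In setting {\rm(T)} the class $\U$ is Donsker if and only if
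$$s>\frac{d-2}{p\wedge2},\qquad\text{or}\qquad s=\frac{d-2}p,\quad1<p<2,\quad q=1.$$
If this condition fails and $p<2$, then $\|\GG_T\|_\U=\infty$ almost surely, for every $T>0$.
\end{theorem}

\begin{proof}
We first prove sufficiency. For $p>2$ we use the embedding $B^s_{p,q}\subset B^s_{2,q}$. For $p=1$ we use $B^s_{1,q}\subset B^{s-d+d/p'}_{p',q}$, with $p'>1$ close to $1$. Thus we may assume that $1<p\le2$. Let $m=p/(p-1)\ge2$ and $T\ge1$, and abbreviate $r=2^{-j}$ and $\g=\g(r)$.

Take a sufficiently smooth periodized basis of compactly supported wavelets $g_{jk}$, normalized so that $|g_{jk}|\lesssim1_{B_{jk}}$. At level $j$ there are $O(r^{-d})$ balls $B_{jk}$, of radius $O(r)$ and with bounded overlap. If $f$ has coefficients $c_{jk}$, then the $\ell_q$-norm of the sequence $2^{j(s-d/p)}\|c_{j\cdot}\|_{\ell_p}$ is bounded by a multiple of the Besov norm of $f$. For continuous $f$ the projections $\Pi_Lf$ on the levels $j<L$ converge uniformly (see \cite{GN}, Chapter 4). Put
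$$Z_j=r^{s-d/p}\Bigl(\sum_k|\GG_Tg_{jk}|^m\Bigr)^{1/m}.$$
Then $\sup_{f\in\U}|\GG_T(f-\Pi_Lf)|$ is bounded by a multiple of $\sum_{j\ge L}Z_j$, and for $q=1$ by a multiple of $\sup_{j\ge L}Z_j$. The class $\Pi_L\U$ is bounded and finite-dimensional. It therefore suffices to show that the relevant bound tends to zero in probability, as $T\to\infty$ followed by $L\to\infty$. Lemma~\ref{LemMoments} gives
\begin{equation}\label{EqZ}
\E Z_j^m\lesssim r^{sm}\bigl(\g^{m/2}+T^{1-m/2}\g^{m-1}\bigr).
\end{equation}
If $s>(d-2)/p$, then $\E Z_j\lesssim r^s\g^{1/p}$ is summable in $j$, uniformly in $T$. This settles the first case.

In the second case $d\ge3$, $m>2$ and $s>1/2$, and (\ref{EqZ}) reads $\E Z_j^m\lesssim\g^{1-m/2}+T^{1-m/2}$. The first term is summable in $j$, and only $O(\log T)$ levels have $r>T^{-2}$. These levels are therefore negligible. For $r\le T^{-2}$, let $A_k$ be the time spent in $B_{jk}$ before $T$. Since $|\GG_Tg_{jk}|\lesssim A_k/\sqrt T+\sqrt Tr^d$,
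$$Z_j\lesssim T^{-1/2}W_j^{1/m}+\sqrt Tr^s,\qquad W_j=r^{-2(m-1)}\sum_kA_k^m.$$
Here $\sqrt Tr^s\le T^{-1/2}$. As $m>2$, it is enough to show that
\begin{equation}\label{EqW}
\E\sup_{j:\,2^{-j}\le T^{-2}}W_j\lesssim T.
\end{equation}

We have $A_k^m=m\int_0^T1_{B_{jk}}(X_t)\bigl(\int_t^T1_{B_{jk}}(X_u)\,du\bigr)^{m-1}dt$. Bounded overlap then gives
$$W_j\lesssim\int_0^T\bigl(Y_t^{m-1}+\tilde Y_t^{m-1}\bigr)\,dt,\qquad Y_t=r^{-2}\int_t^{t+r}1\{|X_u-X_t|\le Cr\}\,du,$$
where $\tilde Y_t$ is defined as $Y_t$, but with the integral taken over $[t+r,t+T]$. Let $\A_t=\sigma(X_u:u\le t)$. From any starting point, the expected time spent in a ball of radius $Cr$ during a period of length $T$ is $O(r^2+Tr^d)=O(r^2)$. By (\ref{EqKac}) below, each conditional moment of $Y_t$ given $\A_t$ is therefore bounded by a constant, and
$$\E\tilde Y_t^{m-1}\lesssim\E\tilde Y_t\lesssim r^{d-2}(r^{1-d/2}+T)\lesssim\sqrt r.$$

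The variables $V_i=\int_{ir}^{(i+1)r}Y_t^{m-1}\,dt$ are $\A_{(i+2)r}$-measurable, with $\E(V_i\mid\A_{ir})\lesssim r$ and $\E V_i^2\lesssim r^2$. The variables $V_i-\E(V_i\mid\A_{ir})$ are martingale differences along the even and along the odd indices. Their sum over $0\le i\le T/r$ thus has second moment $O(Tr)$. It follows that $W_j$ is at most a fixed multiple of $T$ plus a nonnegative variable with mean $O(T\sqrt r)$. Summing these variables over $j$ proves (\ref{EqW}).

We turn to necessity, for which $d\ge3$. If smooth functions $f_j$ satisfy $\|D^\alpha f_j\|_{L_p}\lesssim2^{j|\alpha|}a_j$ for all $|\alpha|\le n$ and some $n>s$, then
\begin{equation}\label{EqAtoms}
\Bigl\|\sum_jf_j\Bigr\|_{B^s_{p,q}}\lesssim\bigl\|(2^{js}a_j)_j\bigr\|_{\ell_q}.
\end{equation}
Indeed, the $n$th modulus of smoothness of the sum at $t$ is bounded by a multiple of $\sum_j(1\wedge2^jt)^na_j$, and (\ref{EqAtoms}) follows from Young's convolution inequality.

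Suppose that $s\le d/2-1$. Place rescaled copies $\varphi_Q$ of a smooth nonnegative bump in the cubes of side $r$. By (\ref{EqAtoms}) all functions $cr^s\sum_Q\pm\varphi_Q$ belong to $\U$, for a small $c>0$. They tend to zero uniformly as $r\downarrow0$. By (\ref{EqVariance}), however, the expected maximum of $\GG$ over them is at least a multiple of $r^s\sqrt{\g}\gtrsim1$. Hence $\U$ is not pregaussian, as found in \cite{Deo} for smoother coefficients. This covers the case $p\ge2$.

Next let $p<2$ and $v=p\wedge q$. Suppose that either $s<(d-2)/p$, or $s=(d-2)/p$ and $v>1$. Fix $T$. Mollifying the indicator of the $r$-neighbourhood of $S_r$, for $r=2^{-j}$, gives a function $f_j\ge0$ that equals $1$ on $S_r$. It satisfies the hypothesis of (\ref{EqAtoms}) with $a_j=|S_r|^{1/p}$, and $Pf_j\lesssim|S_r|$. For $f=\sum_{j=L+1}^{2L}f_j$ we have $\PP_Tf=L$. By (\ref{EqSausage}) and Jensen's inequality, $Pf\to0$ in mean as $L\to\infty$, and
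$$\E\|f\|_{B^s_{p,q}}^v\lesssim(T+1)^{v/p}\sum_{j=L+1}^{2L}2^{jv(s-(d-2)/p)}=o(L^v).$$
Thus $\GG_Tf/\|f\|_{B^s_{p,q}}\to\infty$ in probability, and $\|\GG_T\|_\U=\infty$ almost surely.

There remains the case $p=1$, $s=d-2$. By (\ref{EqAtoms}), for every ball $B$ of small radius $r$, the class $\U$ contains a function $f\ge cr^{-2}1_B$ with $Pf\lesssim1$. It suffices to show that $r^{-2}\PP_T(B)$ is almost surely unbounded over such balls. By (\ref{EqHeat}),
$$\E_y\Bigl[1_B(X_{r^2})\int_0^{r^2}1_B(X_t)\,dt\Bigr]\gtrsim r^2,\qquad y\in B.$$
Hence for some $c>0$, with probability at least $c$, the process started in $B$ spends time $cr^2$ in $B$ before time $r^2$ and is in $B$ at that time. We repeat this $K$ times. With probability at least $c^K$, in a period of length $Kr^2$ the process spends time $cKr^2$ in the ball of radius $r$ around its starting point. As $r\downarrow0$, the number of disjoint such periods in $[0,T]$ tends to infinity. By the Markov property at least one of them is successful, with probability tending to one. Since $K$ is arbitrary, the proof is complete.
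\end{proof}

\begin{lemma}\label{LemMoments}
Let $|g|\le1_B$, for a ball $B$ of radius $O(r)$. Then, for $m\ge2$ and $T\ge1$,
$$\E|\GG_Tg|^m\lesssim\bigl(r^{2d}\g(r)\bigr)^{m/2}+T^{1-m/2}\,r^d\bigl(r^d\g(r)\bigr)^{m-1}.$$
\end{lemma}

\begin{proof}
Let $A$ be the time spent in $B$ during an interval that starts at or after time $t$. Let $a$ be an upper bound for the expected time spent in $B$ during a period of the same length, from any starting point. Then, for every fixed $n\ge1$,
\begin{equation}\label{EqKac}
\E(A^n\mid\A_t)\lesssim a^{n-1}\,\E(A\mid\A_t).
\end{equation}
For integer $n$ this is Kac's moment bound, with constant $n!$, obtained by ordering the $n$ time variables and applying the Markov property. For other $n$ it follows from $(A/a)^n\le A/a+(A/a)^{\lceil n\rceil}$.

Let $\xi_i$ be the integral of $g(X_t)$ over $[i,i+1]\cap[0,T]$. Given $\A_{i-1}$, the variables $X_t$ with $t\ge i$ have uniformly bounded densities. By (\ref{EqKac}) and (\ref{EqGreen}),
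$$\E\bigl(|\xi_i|^n\mid\A_{i-1}\bigr)\lesssim r^d\bigl(r^d\g(r)\bigr)^{n-1},\qquad n\in\{2,m\}.$$
The variables $\xi_i-\E(\xi_i\mid\A_{i-1})$ are martingale differences along the even and along the odd indices. The martingale Rosenthal inequality (\cite{Burkholder}, Theorem 21.1) bounds the $m$th absolute moment of their sum by a multiple of $T^{m/2}$ times the asserted bound.

It remains to consider
$$\E(\xi_i\mid\A_{i-1})-\E\xi_i=\sum_{l\ge1}\bigl(\E(\xi_i\mid\A_{i-l})-\E(\xi_i\mid\A_{i-l-1})\bigr).$$
For each $l$ the terms on the right are martingale differences in $i$, which by (\ref{EqDoeblin}) are bounded by a multiple of $r^de^{-cl}$. Their sum over $i$ and $l$ therefore has $L_m$-norm $O(r^d\sqrt T)$. This is absorbed in the first term of the bound.
\end{proof}

In the Donsker cases the wavelet series extends $\GG_T$ from $\U$ to the whole unit ball. For each $f$ the extension agrees almost surely with the integral that defines $\GG_Tf$, and the proof gives weak convergence on the whole ball.

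Theorem~\ref{ThmBesov} also holds if $X$ is started at a fixed point $x$, as in \cite{Deo}. The proof of necessity is unchanged, because (\ref{EqSausage}) is valid for any initial law. For sufficiency, the law of $(X_{n+t})_{t\ge0}$ tends to the stationary law in total variation as $n\to\infty$. Hence it is enough that $\|\PP_n\|_\U$ be almost surely finite for every $n$. If $s>(d-2)/p$ this follows from the bound $\E_x\sum_kA_k^m=O\bigl((r^d\g)^{m-1}\bigr)$, which is a consequence of (\ref{EqKac}). In the critical case it follows from (\ref{EqW}), whose proof does not use stationarity.

\end{document}
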